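# Regenerating hyperbolic cone 3-manifolds from a polygon: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porti proved that a closed orientable 3-orbifold fibred over a hyperbolic polygon carries hyperbolic cone structures that collapse to the polygon of minimal perimeter. We give a short elementary proof of this theorem and of its weighted version. The orbifold is a prism with folded faces. We write down matrices for the face pairings, apply the implicit function theorem with one equation for each corner, and move the vertices of the prism.

## 1. Introduction

Let $\mathcal O$ be a closed orientable 3-orbifold, Seifert fibred over a polygon $P$. We assume that $P$ has $n$ mirror sides $e_j$ and at most one interior cone point, of order $m$ (put $m=1$ if there is none). Over each side lie two *horizontal arcs* of the singular locus. Over the $j$-th corner lies an interval, the *corner fibre*, of Seifert multiplicity $q_j\ge1$. Fix the following data.

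* Angles $\beta_j\in(0,\pi/2]$ such that $P$ has a hyperbolic metric with geodesic sides, corner angles $\beta_j$ and cone angle $2\pi/m$. Put $\vartheta_j=2q_j\beta_j$, and assume $\vartheta_j\notin\{4\pi,6\pi,\dots\}$.
* Real weights $w_j,w_j'$ on the two arcs over $e_j$, with $W_j=w_j+w_j'>0$. Two arcs that meet at an end of a corner fibre with $\vartheta_j=2\pi$ must have the same weight.

**Theorem.** *Exactly one of these metrics on $P$, denoted $P_{\min}$, minimises $\sum W_j|e_j|$. For small $t>0$ there is a family of hyperbolic cone-manifold structures $\mathcal O_t$ on $|\mathcal O|$ with cone angle*

* *$\pi-wt$ along each horizontal arc of weight $w$,*
* *$\vartheta_j$ along the $j$-th corner fibre,*
* *the orbifold angle along the fibre over the cone point,*

*and with no other singularities. The fibration $\mathcal O_t\to P_{\min}$ changes distances by $O(t)$, so $\mathcal O_t\to P_{\min}$ in the Gromov–Hausdorff sense. The developing maps converge, uniformly on compact sets, to the developing map of the transversely hyperbolic foliation defined by $P_{\min}$.*

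### Previous work

With the orbifold angles $\beta_j$ and all weights equal to $1$, this is the main theorem of Porti [P1]. With positive weights and $\vartheta_j\le2\pi$, it gives his second theorem, on fibred cone manifolds. A version of the main theorem was stated in Hodgson's thesis [H]. In the orbifold case, uniqueness of the minimiser follows from Kerckhoff's work [K]. Porti [P2] later treated the minimal polygon by elementary means, following Schlenker [S].

The only complete proof of the regeneration theorem that I know is Porti's. In its arXiv version, it finds a curve of representations using Goldman's symplectic form, a blow-up of a character variety, earthquakes on cone surfaces, rigidity of cone manifolds and a real algebraic continuation argument. It then controls the holonomy of the fibre by Schläfli's formula and assembles developing maps from rescaled local models.

### What is new

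The contribution is the proof, which uses none of those tools. The rate $O(t)$, individual weights of either sign, and vertical angles above $2\pi$ require no extra work.

Porti deduces from his curve of representations that the fibre becomes a short translation along an axis through the incentre of the polygon. We start from this picture. We give the fibre complex length $t/s$ and treat $s$ as an unknown. This removes the degeneracy at $t=0$, and the Jacobian becomes that of a problem about plane polygons.

The only result we quote beyond textbook material is the standard description of Seifert fibred orbifolds, stated in §3. Section 2 adapts the argument of [P2, S] to weights. The rescaling in §5 is Danciger's half-pipe limit [D], and moving vertices equivariantly is the usual idea behind the Ehresmann–Thurston principle. We prove everything we need about these.

## 2. The polygon

Extend all data $n$-periodically in $j$. Unfolding the cone point turns each metric on $P$ into a convex hyperbolic $mn$-gon. Number its sides $e_j$ counterclockwise, so that the angle at $v_j=e_j\cap e_{j+1}$ is $\beta_j$.

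**Lemma 1.** *Among convex hyperbolic $mn$-gons with these angles, exactly one, $Q$, minimises $\sum W_j|e_j|$. It has an interior point $o$ whose distances $d_j$ to the lines of the sides satisfy $\sinh d_j=sW_j$ for some $s>0$. It is invariant under the rotation $R$ by $2\pi/m$ about $o$.*

*Proof.* Take a minimising sequence whose side lengths converge. Suppose $|e_j|\to0$. Then the half-planes of $e_{j-1},e_j,e_{j+1}$ tend to three half-planes with concurrent boundaries, whose normals turn successively by angles in $[\pi/2,\pi)$. Their intersection has area zero. But the area of the polygons is a positive constant, by Gauss–Bonnet. So no side collapses, and a minimiser $Q$ exists.

Nearby polygons are the broken geodesics with the given angles whose final frame equals their initial frame. Varying $|e_j|$ moves the final frame by the unit infinitesimal translation along $e_j$. Under $\mathfrak{so}(2,1)\cong\mathbb R^{2,1}$, this is the outward unit normal $\nu_j$. The $\nu_j$ span $\mathbb R^{2,1}$, so Lagrange multipliers give a vector $\xi$ with $\langle\xi,\nu_j\rangle=-W_j$ for all $j$. These numbers are negative, so $\xi$ lies in the cone over the interior of $Q$. Write $\xi=o/s$ with $o\in\mathbb H^2$ and $s>0$. Then $\sinh d_j=sW_j$.

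Put $o$ at the origin and write $\nu_j=(\sinh d_j,\ e^{i\varphi_j}\cosh d_j)$. The angles $\theta_j=\varphi_{j+1}-\varphi_j\in(0,\pi)$ add up to $2\pi$. The equation $\langle\nu_j,\nu_{j+1}\rangle=-\cos\beta_j$ reads

$$\cos\theta_j=\tanh d_j\tanh d_{j+1}-\frac{\cos\beta_j}{\cosh d_j\cosh d_{j+1}},\qquad \sinh d_j=sW_j. \tag{1}$$

Since $\cos\beta_j\ge0$, the right side has positive derivative in $s$, so $d\theta_j/ds<0$. Hence $\sum\theta_j=2\pi$ determines $s$, and therefore $Q$. The $d_j$ and $\theta_j$ are $n$-periodic, which gives the symmetry. ∎

Thus $P_{\min}=Q/\langle R\rangle$. We draw $Q$ in the Klein model with $o=0$, where it is a convex Euclidean polygon.

Keep $\varphi_1$ and $\varphi_{n+1}=\varphi_1+2\pi/m$ fixed, and let
$$\eta=(s,\varphi_2,\dots,\varphi_n)$$
vary near the value $\eta_0$ given by $Q$. Let $b_j(\eta)$ be the angles of the resulting polygon, defined by (1) with $b_j$ in place of $\beta_j$. Then

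$$db_1,\dots,db_n\ \text{ are linearly independent at }\eta_0. \tag{2}$$

Indeed, on their common kernel each $d\theta_j$ is a negative multiple of $ds$, while $\sum_{j=1}^n d\theta_j=0$. So $ds$ and all $d\theta_j$ vanish there.

## 3. The orbifold as a folded prism

Let $\Pi=Q\times\mathbb R$. By the standard description of Seifert fibred orbifolds [BS], the fibred space $|\mathcal O|$ is the quotient of $\Pi$ by

$$f(x,z)=(x,z+2),\qquad g(x,z)=(Rx,\ z+2k/m)$$

and by the foldings $(x,z)\sim(x,2h_j(x)-z)$ for $x\in e_j$. Here $k\in\mathbb Z$, and the *heights* $h_j:e_j\to\mathbb R$, $j\in\mathbb Z$, are continuous functions with

$$h_{j+n}(Rx)=h_j(x)+2k/m,\qquad h_{j+1}(v_j)-h_j(v_j)=p_j/q_j, \tag{3}$$

where $p_j$ is an integer prime to $q_j$. In words: the circle bundle over the disc $Q$ is trivial, orientability forces each mirror to reflect the fibres, and the two reflections at a corner generate a finite group.

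Any other heights satisfying (3) give the same fibred space. Indeed, the differences of the heights form a continuous $R$-invariant function on $\partial Q$. Extend it radially to $Q$ and add it to $z$.

Call the graphs of the functions $h_j+r$, $r\in\mathbb Z$, *folds*. They give the horizontal arcs, with weight $w_j$ for even $r$ and $w_j'$ for odd $r$. They cut $\partial\Pi$ into *strips*. Let $a_j$ be the folding map from the strip just above the graph of $h_j$ to the strip just below it. Then $|\mathcal O|$ is the solid torus $\Pi/\langle f,g\rangle$ with its $2n$ strips paired by $a_1,\dots,a_n$.

Let $K$ be the union of the horizontal arcs and the corner fibres. By van Kampen's theorem, the orbifold fundamental group of $\mathcal O\setminus K$ is

$$\Gamma=\langle f,g\mid fg=gf,\ g^m=f^k\rangle*\langle a_1\rangle*\dots*\langle a_n\rangle .$$

Put $a_{j+n}=ga_jg^{-1}$. Gluing the copies $\gamma\Pi$, $\gamma\in\Gamma/\langle f,g\rangle$, along paired strips gives an oriented complex $\widehat{\mathcal O}$ with $\widehat{\mathcal O}/\Gamma=|\mathcal O|$. It is the universal cover of $\mathcal O\setminus K$ with the lifts of $K$ put back.

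The folds $h_j$ and $h_j+1$ have meridians $a_j$ and $a_j'=(fa_j)^{-1}$. Each carries the strip above its fold to the strip below. So each turns about its fold in the sense *up → into $\Pi$ → down*.

### The corners

Fix $j$ and write $p/q=p_j/q_j$. On the vertical line over $v_j$, *mark* the points of height $h_j(v_j)+r/q$, $r\in\mathbb Z$. Modulo $f$, the two foldings act on $r\in\mathbb Z/2q$ by
$$r\mapsto-r\qquad\text{and}\qquad r\mapsto2p-r.$$
They identify all $2q$ segments between consecutive marks to one segment, the corner fibre.

Go once around the segment with endpoints $r=0,1$, starting across the face over $e_j$. We cross $2q$ strips, numbered $l=0,1,\dots,2q-1$, which lie alternately over $e_j$ and $e_{j+1}$. The endpoint $r$ is carried successively to $r,\ -r,\ r+2p,\ -r-2p,\dots$. So it lies on a fold of the $l$-th strip exactly when $r+lp\equiv0\pmod q$. This gives three facts.

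**(C1)** The meridian $c_j$ of the segment is a word in which $a_{j+1}^{\pm1}$ and $a_j^{\pm1}$ alternate, each $q$ times, interspersed with powers of $f$.

**(C2)** The link in $|\mathcal O|$ of either endpoint $y$ is a sphere meeting $K$ in three points. So the stabiliser $\Gamma_y$ is generated by meridians $\mu,\mu'$ of two folds, with $c_j\mu\mu'=1$. These folds lie in strips whose numbers differ by $q$. If both are directed away from $y$, then $\mu$ and $\mu'$ turn about them with the same handedness.

**(C3)** If $q\ge2$, the strip numbers that occur at the two endpoints are different modulo $q$.

## 4. The holonomy

Identify $(x_0,x_1,x_2,x_3)\in\mathbb R^{3,1}$ with the Hermitian matrix
$$H=\begin{pmatrix}x_0+x_3&x_1+ix_2\\x_1-ix_2&x_0-x_3\end{pmatrix},$$
on which $M\in SL_2(\mathbb C)$ acts by $MHM^*$. The Klein model of $\mathbb H^3$ lies in $\{x_0=1\}$, and $Q\subset\mathbb H^2=\{x_3=0\}$. The matrix $T(\zeta)=\operatorname{diag}(e^{\zeta/2},e^{-\zeta/2})$ translates up the $x_3$-axis by $\operatorname{Re}\zeta$ and rotates about it by $\operatorname{Im}\zeta$.

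A matrix of trace $2\cos(\alpha/2)$, with $0<\alpha<2\pi$, can be written

$$\cos(\alpha/2)\,I+\sin(\alpha/2)\,U,\qquad U^2=-I. \tag{4}$$

The trace-free matrix $U$ specifies an axis and a sense of rotation, and (4) is the rotation by $\alpha$ in that sense. The matrix $-U$ specifies the opposite sense.

### The matrices

Let $(t,\eta)\in\mathbb C\times\mathbb C^n$ be near the *base point* $(0,\eta_0)$. Put

$$u_j^\pm=\frac{\sin(w_j't/2)+e^{\pm t/(2s)}\sin(w_jt/2)}{\sinh(t/(2s))},\qquad \kappa_j=\sqrt{1+u_j^+u_j^-}.$$

These functions are holomorphic across $t=0$, where $u_j^\pm=sW_j=\sinh d_j$ and $\kappa_j=\cosh d_j$. Define $\rho:\Gamma\to PSL_2(\mathbb C)$ by sending $f$, $g$ and $a_j$ $(1\le j\le n)$ to

$$F=T\Big(\frac ts\Big),\qquad G=T\Big(\frac{2\pi i+kt/s}{m}\Big),\qquad A_j=\begin{pmatrix}-u_j^-&\kappa_je^{i\varphi_j}\\-\kappa_je^{-i\varphi_j}&u_j^+\end{pmatrix}.$$

Put $A_{n+1}=GA_1G^{-1}$ and $A_j'=-(FA_j)^{-1}$. The entries $u_j^\pm$ were chosen so that

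$$\operatorname{tr}A_j=2\cos\frac{\pi-w_jt}{2},\qquad \operatorname{tr}A_j'=2\cos\frac{\pi-w_j't}{2}.$$

At the base point, $F=I$, $G$ acts as $R$, and $A_j=A_j'$ is the half-turn about the line of $e_j$. Call this representation $\rho_0$. The projection $\Pi\to Q$ extends to a $\rho_0$-equivariant map $D_0:\widehat{\mathcal O}\to\mathbb H^2$, which develops the transversely hyperbolic foliation.

At the base point we also have $\frac12(A_j+A_j^*)=\operatorname{diag}(-\sinh d_j,\sinh d_j)$. So a small rotation in the sense of $A_j$ moves the origin $H=I$ downwards. This is the sense *up → in → down* of $a_j$ and $a_j'$. Taking conjugates and inverses gives the following, for real $t$.

**(M)** If $\mu$ is a meridian of a fold of $\widehat{\mathcal O}$ of weight $w$, then $\rho(\mu)$ has a lift (4) with $\alpha=\pi-wt$. At the base point, $U$ turns about the $D_0$-image of the directed fold with the same handedness as $\mu$ turns about the fold.

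### The equations

At $t=0$ we have $F=I$ and $A_j^{-1}=-A_j$. By (C1), $\rho(c_j)$ therefore has a holomorphic lift $C_j$ that equals $(A_{j+1}A_j)^{q_j}$ at $t=0$. For $t=0$ and real $\eta$, formula (1) gives $\operatorname{tr}(A_{j+1}A_j)=2\cos b_j$. Hence

$$A_{j+1}A_j=\cos b_j\,I+\sin b_j\,Z_j(\eta),\qquad C_j=\cos(q_jb_j)\,I+\sin(q_jb_j)\,Z_j(\eta),$$

where $Z_j(\eta)^2=-I$. The matrix $Z_j=Z_j(\eta_0)$ is the half-turn about the vertical line through $v_j$. Set

$$E_j(t,\eta)=\begin{cases}\operatorname{tr}C_j-2\cos(\vartheta_j/2)&\text{if }\vartheta_j\ne2\pi,\\ \operatorname{tr}(C_jZ_j)&\text{if }\vartheta_j=2\pi.\end{cases}$$

These functions vanish at the base point. There the $\eta$-differential of $E_j$ is $-2q_j\sin(\vartheta_j/2)\,db_j$ in the first case and $2q_j\,db_j$ in the second. Both are nonzero multiples of $db_j$. By (2) and the holomorphic implicit function theorem, the system $E_1=\dots=E_n=0$ has a unique solution $\eta(t)$ near $\eta_0$. From now on $t$ is real and small, and $\rho_t$ denotes the resulting representation.

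The solution has a symmetry. Let $J$ be the reflection $x_3\mapsto-x_3$. Conjugation by $J$ acts on $SL_2(\mathbb C)$ by
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}^{J}=\begin{pmatrix}\bar d&\bar c\\\bar b&\bar a\end{pmatrix}.$$
The substitution $(t,\eta)\mapsto(-t,\bar\eta)$ replaces $F,G,A_j$ by $F^J,G^J,-A_j^J$. It therefore replaces $C_j$ by $C_j^J$. Since $Z_j^J=Z_j$, it replaces $E_j$ by $\overline{E_j}$. By uniqueness, $\eta(-t)=\overline{\eta(t)}$, so

$$\rho_{-t}=J\rho_tJ. \tag{5}$$

**Lemma 2.** *The isometry $\rho_t(c_j)$ is a rotation by $\vartheta_j$, and is the identity if $\vartheta_j=2\pi$. For each endpoint $y$ as in (C2), the subspace of $\mathbb R^{3,1}$ fixed by $\rho_t(\Gamma_y)$ has dimension independent of $t$.*

*Proof.* Let $X,X'$ be the lifts (M) of $\rho_t(\mu),\rho_t(\mu')$, with corresponding matrices $U,U'$. The map $D_0$ sends successive strips around the corner to segments from $v_j$, each turned by $\beta_j$ from the last. By (C2), the images of the two folds make the angle $q_j\beta_j=\vartheta_j/2$.

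*Case $\vartheta_j\ne2\pi$.* The first claim is the equation $E_j=0$. Since $\operatorname{tr}(XX')=\pm\operatorname{tr}C_j$ is real, (4) shows that $\operatorname{tr}(UU')$ is real. It is close to $\pm2\cos(\vartheta_j/2)$, so it lies in $(-2,2)$. Two half-turns whose product is a nontrivial rotation have axes that meet in exactly one point. So the fixed subspace has dimension $1$.

*Case $\vartheta_j=2\pi$.* The images of the two folds point in opposite directions. By (C2) and (M), at $t=0$ we have $U'=-U$, and so $XX'=I$. The matrix $N=-C_j$ also equals $I$ at $t=0$. Hence the relation in (C2) lifts to $NXX'=I$ for all small $t$. The two folds have equal weights, so
$$\operatorname{tr}(NX)=\operatorname{tr}(X'^{-1})=\operatorname{tr}X.$$
The other endpoint gives a matrix $Y$ with $\operatorname{tr}(NY)=\operatorname{tr}Y$ in the same way. The equation $E_j=0$ says that $\operatorname{tr}(NZ_j)=\operatorname{tr}Z_j$.

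Here $q_j=\pi/\beta_j\ge2$. By (C3), at $t=0$ the matrices $X,Y$ are half-turns about distinct lines of $\mathbb H^2$ through $v_j$. Together with $Z_j$ they form a basis of $\mathfrak{sl}_2(\mathbb C)$.

Write $N=\lambda I+V$ with $V$ trace-free. Since $\det N=1$ and $N$ is near $I$, we have $\lambda=1+O(|V|^2)$. The three trace identities give $\operatorname{tr}(VM)=O(|V|^2)$ for $M=X,Y,Z_j$. Hence $|V|=O(|V|^2)$, which forces $V=0$ for small $t$. So $N=I$ and $X'=X^{-1}$, and the fixed subspace has dimension $2$. ∎

## 5. The cone structures

### Rescaling

Let $\varepsilon=\operatorname{Re}\big(t/(2s(t))\big)$. This is an odd analytic function of $t$ with $\varepsilon'(0)>0$. View $\rho_t$ as acting on $\mathbb R^{3,1}$, and put
$$S=\operatorname{diag}(1,1,1,\varepsilon),\qquad \tilde\rho_t=S^{-1}\rho_tS.$$
Split matrices into blocks according to $\mathbb R^3\oplus\mathbb R$. By (5), the diagonal blocks of $\rho_t(\gamma)$ are even in $t$ and the other two are odd. So $\tilde\rho_t$ extends analytically to $t=0$ and is *even* in $t$. Moreover, $\tilde\rho_0(\gamma)$ is block lower triangular, with the same diagonal blocks as $\rho_0(\gamma)$.

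Identify $(x,z)\in\Pi$ with the vector $(1,x,z)$. Since $F$ translates by $2\varepsilon$ and $G$ by $2k\varepsilon/m$, we get $\tilde\rho_0(f)=f$ and $\tilde\rho_0(g)=g$. The diagonal blocks of $\tilde\rho_0(a_j)$ are the reflection in $e_j$ and $-1$. So $\tilde\rho_0(a_j)$ acts on $e_j\times\mathbb R$ by
$$(x,z)\mapsto(x,\ 2\tilde h_j(x)-z)$$
for an affine function $\tilde h_j$.

Let $y$ be an endpoint over $v_j$, as in (C2). The group $\rho_0(\Gamma_y)$ fixes $(1,v_j,0)$. By the constancy of dimension in Lemma 2, this vector extends to an analytic curve $\xi(t)$ fixed by $\rho_t(\Gamma_y)$. By (5),
$$\xi_y(t)=\tfrac12S^{-1}\big(\xi(t)+J\xi(-t)\big)$$
is fixed by $\tilde\rho_t(\Gamma_y)$. It is analytic and even in $t$, and $\xi_y(0)$ lies on the vertical line over $v_j$.

The functions $\tilde h_j$ satisfy (3). The first condition follows from $a_{j+n}=ga_jg^{-1}$. For the second, put $\delta=\tilde h_{j+1}(v_j)-\tilde h_j(v_j)$. By (C1), $\tilde\rho_0(c_j)$ translates the line over $v_j$ by $2q_j\delta$ plus a constant that depends only on the word $c_j$. For the original heights this translation is zero, so the constant is $-2p_j$. But $\tilde\rho_0(c_j)$ fixes $\xi_y(0)$. Hence $\delta=p_j/q_j$.

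We may therefore take $h_j=\tilde h_j$ in §3, which changes none of the combinatorics. Now $\tilde\rho_0$ induces exactly the identifications of $\Pi$. In particular, a fold meridian in $\Gamma_y$ acts on the line over $v_j$ as the reflection in $y$. So $\xi_y(0)=y$.

### Moving the prism

The strips are now parallelograms. For $1\le j\le n$, triangulate the strip just above $h_j$, using as vertices the marked points on its two vertical sides. Transport these triangulations to all other strips by the $a_j$, $f$ and $g$. Define $\Phi_t:\Pi\to\mathbb R^4$ as follows.

1. At marked points, put $\Phi_t(\gamma y)=\tilde\rho_t(\gamma)\xi_y(t)$, where $y$ runs over the $2n$ chosen endpoints. This is well defined because $\tilde\rho_t(\Gamma_y)$ fixes $\xi_y(t)$.
2. Extend affinely over each triangle of $\partial\Pi$.
3. On the axis, put $\Phi_t(0,z)=(\cosh\varepsilon z,\ 0,\ 0,\ \varepsilon^{-1}\sinh\varepsilon z)$.
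4. Extend affinely along each horizontal segment from the axis to $\partial\Pi$.

The identifications of $\Pi$ are affine and $\tilde\rho_t$ is linear. So $\Phi_t$ is equivariant for $f$, $g$ and the strip pairings.

The map $\Phi_0$ is the inclusion, and the data in steps 1 and 3 are even in $t$. Hence, on any fixed slab $|z|\le L$, both the supremum and the Lipschitz constant of $\Phi_t-\Phi_0$ are $O(t^2)$. This remains true after dividing $\Phi_t$ by its coordinate $x_0$. Fix $L\ge2$, so that the $f$-translates of the open slab cover $\Pi$.

For $t>0$, let $\Psi_t$ be the projectivisation of $S\Phi_t$. Since $\|S\|\,\|S^{-1}\|=O(1/t)$, we obtain the following estimate on the thin prism $Q\times[-\varepsilon L,\varepsilon L]$ in the Klein model:

$$\Psi_t\circ S^{-1}-\mathrm{id}\quad\text{has supremum and Lipschitz constant }O(t). \tag{6}$$

So for small $t$ the map $\Psi_t$ embeds the slab in $\mathbb H^3$, preserving orientation. By equivariance, $\Psi_t:\Pi\to\mathbb H^3$ is locally an embedding everywhere. It sends boundary triangles to geodesic triangles.

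Pull back the hyperbolic metric by $\Psi_t$. Then $\Pi$ becomes a hyperbolic manifold with polyhedral boundary, and $f$, $g$ and the strip pairings become isometries. The quotient is a hyperbolic cone-manifold structure $\mathcal O_t$ on $|\mathcal O|$. It can be singular only along the images of the boundary edges and of the axis.

### The cone angles

By (6), the dihedral angles of $\Pi$ are $\beta_j+O(t)$ at the vertical edges over $v_j$, and $\pi+O(t)$ at all other edges. The total angle around an edge of $\mathcal O_t$ is congruent modulo $2\pi$ to the rotation angle of its meridian, measured in the sense of that meridian. For small $t$, these two facts determine every cone angle.

* **An edge inside a strip.** The total angle is $2\pi+O(t)$ and the meridian is trivial. So the angle is $2\pi$.
* **A fold of weight $w$.** The total angle is $\pi+O(t)$. The map $\Psi_t$ preserves orientation and sends the fold to a segment close to its $D_0$-image. By (M), the angle is $\pi-wt$.
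* **The $j$-th corner fibre.** The total angle is $2q_j\beta_j+O(t)=\vartheta_j+O(t)$. By Lemma 2 it lies in the discrete set $\pm\vartheta_j+2\pi\mathbb Z$. So it equals $\vartheta_j$. If $\vartheta_j=2\pi$, the two folds at either end have the same axis, since $X'=X^{-1}$, and they join into one singular geodesic.

Finally, put $d=\gcd(m,k)$. The stabiliser of a point of the axis of $\Pi$ has order $d$. Its generator $g^{m/d}f^{-k/d}$ is sent to $T(2\pi i/d)$. So the angle along the axis is the orbifold angle $2\pi/d$.

### Convergence

Let $g_Q$ be the hyperbolic metric of $Q$. Along $Q$, the Klein metric of $\mathbb H^3$ is $g_Q+dx_3^2/(1-|x|^2)$. By (6) and $f$-invariance, lengths of paths in $\Pi$ agree up to a factor $1+O(t)$ with their lengths in the metric

$$g_Q+\frac{\varepsilon^2\,dz^2}{1-|x|^2}.$$

Hence the fibration $\mathrm{pr}:\mathcal O_t\to P_{\min}$ is $(1+O(t))$-Lipschitz, and its fibres have diameter $O(t)$. Also, every path in $P_{\min}$ lifts, at constant $z$, to a path at most $1+O(t)$ times as long. Therefore

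$$\big|\,d_{\mathcal O_t}(y,y')-d_{P_{\min}}(\mathrm{pr}\,y,\mathrm{pr}\,y')\,\big|=O(t)$$

uniformly in $y$ and $y'$. Since $\mathrm{pr}$ is onto, the Gromov–Hausdorff distance from $\mathcal O_t$ to $P_{\min}$ is $O(t)$.

A compact set in the universal cover of the nonsingular part is covered by finitely many lifts of pieces of the slab. On each of them the developing map is $\rho_t(\gamma)\circ\Psi_t$, for some $\gamma\in\Gamma$ independent of $t$. By (6), $\Psi_t(x,z)\to(x,0)$ uniformly on the slab, and $\rho_t(\gamma)\to\rho_0(\gamma)$. So the developing maps converge uniformly on compact sets to that of the transversely hyperbolic foliation. This proves the theorem. ∎
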